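# Optimal Rounding for Bipartite Matching Beyond Two Stages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rounding of a fractional bipartite matching that is revealed in an arbitrary number of batches. For two batches, Pollner, Saberi, and Wikum [PSW25] showed that the optimal factors are $7/8$ per offline node and $2\sqrt2-2$ per edge. We prove that $7/8$ remains achievable over any number of batches, provided each offline node takes part in at most two of them, and that it fails once a node may take part in three. We also obtain both factors, over any number of arrivals, whenever either side of the graph has degree at most two.

For online Bayesian matching in which each offline node has at most two potential neighbors, we show that the natural relaxation of the optimum online policy has integrality gap exactly $2\sqrt2-2$ with edge weights and $7/8$ with vertex weights. We match both up to $\epsilon$ in polynomial time. Without a degree restriction, we lower the best known upper bound on this gap from $1-\frac1{2e}\approx0.816$ to $0.8076$. The optimal factors for unrestricted instances remain open.

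## 1 Introduction

In multi-stage bipartite matching, a set $I$ of offline nodes is known in advance and online nodes arrive in batches $B_1,\dots,B_T$. Each batch must be matched irrevocably before the next one is seen. A common approach is to solve a fractional relaxation and round its solution online. The loss is then governed by the fraction of each node's, or each edge's, fractional value that rounding can preserve.

For $T=2$, this loss was determined by [PSW25], building on the model of Feng, Niazadeh, and Saberi [FNS21]. Their algorithm rounds the first batch offline and matches the second batch optimally. The two batches thus have separate jobs: the first creates negatively dependent availabilities, and the second uses them. Over a longer horizon, one batch must do both. It serves nodes left over from earlier batches, and its choices determine the dependence among the nodes that it leaves behind.

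For unrestricted node arrivals, the best known per-edge factor is $0.68$ [HLRV26], against an upper bound of $2\sqrt2-2\approx0.828$ [NSW25]. In online Bayesian matching, the best known rounding of the natural relaxation achieves $0.678$ [BDP+25], against an integrality gap of at most $1-\frac1{2e}$ [BDM22]. It was asked in [PSW25] whether a guarantee matching this gap can be obtained.

### 1.1 Our Results

The *lifetime* of an offline node is the number of batches in which it has edges. These batches need not be consecutive or known in advance. Every two-stage instance has lifetime at most two, so our first result contains the vertex-weighted theorem of [PSW25].

**Theorem 1.1.** *For any number of batches, fractional matchings of lifetime at most two can be rounded online with vertex-uniform factor $7/8$. On such instances, vertex-weighted multi-stage matching with an explicit distribution $\mathcal D$ has a $\mathrm{poly}(n,|\mathcal D|)$-time $7/8$-approximation to the optimum online algorithm.*

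**Theorem 1.2.** *Suppose that all online nodes, or all offline nodes, have degree at most two in the fractional matching. Then the optimal edge-uniform factor is $2\sqrt2-2$ and the optimal vertex-uniform factor is $7/8$.*

The next result answers the question of [PSW25] for offline degree two. Online degrees, type distributions, and the number of arrivals are unrestricted.

**Theorem 1.3.** *Consider online Bayesian matching in which each offline node can be adjacent to at most two online nodes. The natural relaxation has integrality gap exactly $2\sqrt2-2$ for edge weights and $7/8$ for vertex weights. For every $\epsilon>0$, these ratios are achieved up to an additive $\epsilon$ in time polynomial in the input size and $1/\epsilon$.*

The hypotheses of Theorems 1.1 and 1.3 cannot be dropped.

**Theorem 1.4.** *(a) With three batches, no vertex-uniform factor exceeds $1-\frac12\left(\frac{325}{648}\right)^2<0.8743$. (b) The natural relaxation of edge-weighted online Bayesian matching has integrality gap less than $0.8076$.*

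These results fall short of the general problem. We do not determine the optimal rounding factors, or the integrality gap, for unrestricted instances.

### 1.2 Our Techniques

For Theorem 1.1 we maintain one invariant: every set of offline nodes is simultaneously available with probability at most the product of its residual capacities. This controls every multilinear polynomial in the availabilities that has non-negative coefficients.

In each batch, we randomly reduce the fractional matching to a forest with at most one slack node per tree. A recursion on each tree then produces such polynomials for two quantities at once: the number of departing nodes left unmatched, and the availability of the nodes that stay. The forest normal form appears in the analysis of [PSW25]. Here it becomes part of the algorithm, through the dependent rounding steps of [GKPS06].

Edge-uniform guarantees also need lower bounds on availability, so there we maintain negative association (NA). The main observation is that NA survives an update that removes some variables and passes a monotone function of them to a *single*, randomly chosen, new variable. Applied to matched indicators, this handles offline degree two. Applied to availabilities, it handles online degree two. In the latter case, our update is modeled on the two-choice rounding of Buchbinder, Naor, and Wajc [BNW23].

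### 1.3 Further Related Work

The upper bound of $7/8$ is due to Devanur, Jain, and Kleinberg [DJK13]. Online correlated selection gives vertex-uniform factor about $0.81$ on unrestricted instances [GHH+21]. That work also bounds the probability that a whole set remains unselected; see [HPYZ26] for recent developments. Naor, Srinivasan, and Wajc [NSW25] obtained per-edge factor $0.652$ before the improvement of [HLRV26]. Approximation of the optimum online policy for Bayesian matching was initiated in [PPSW21] and improved in [BDM22, NSW25, BDP+25].

## 2 Model and Preliminaries

**Online rounding.** A fractional matching $\mathbf x$ is fixed in advance, and the values on edges of $B_t$ are revealed when $B_t$ arrives. Degrees and lifetimes refer to the support of $\mathbf x$. The *load* of a node is the sum of the values on its edges. A scheme has *vertex-uniform factor* $c$ if it matches each offline node with probability at least $c$ times its load. It has *edge-uniform factor* $c$ if it matches each edge $e$ with probability at least $c\,x_e$.

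**Multi-stage matching.** The sequence of batches is drawn from a distribution $\mathcal D$ over $n$-node graphs, given by listing its support. The relaxation chooses a fractional matching for each scenario. Scenarios that agree on the first $t$ batches must receive the same values on those batches. This LP has polynomial size, and the marginals of every online algorithm are feasible for it.

**Negative association.** Random variables are NA if $\mathbb E[fg]\le\mathbb E[f]\,\mathbb E[g]$ for all increasing functions $f,g$ of disjoint sets of them. We use the following standard properties [JP83]:

- Indicators that sum to at most one are NA.
- Independent unions of NA families are NA.
- Increasing functions of disjoint subfamilies of an NA family are NA.
- Complements of NA indicators are NA.
- NA indicators satisfy $\mathbb E\prod_{i\in S}X_i\le\prod_{i\in S}\mathbb EX_i$.

**From weighted to uniform bounds.** If $w_1\ge\dots\ge w_d\ge0$ and every prefix sum of $\pi$ is at least that of $z$, then $w\cdot\pi\ge w\cdot z$ by summation by parts. As in [CVZ14, PSW25], we pass from weighted to coordinatewise guarantees by the separating hyperplane theorem.

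**Fact 2.1.** *Let $K\subseteq\mathbb R^d$ be compact and convex. If for every $w\ge0$ some $\pi\in K$ has $w\cdot\pi\ge w\cdot z$, then some $\pi\in K$ has $\pi\ge z$.*

Finally, if $x,y\ge0$ and $x+y\le1$, then $xy\le(x+y)/4$, and so
$$y+\tfrac12x(2-y)\ \ge\ \tfrac78(x+y).\tag{1}$$

## 3 Multi-Stage Matching Algorithm

In this section and the analysis that follows, lifetimes are at most two. An offline node of the current batch is *new* if this is its first batch and *old* if it is its second. Write $y_i$ for the load that $i$ receives in its first batch, and $x_i$ for its load in the current batch.

Define the capacity $p_i=1$ for a new node and $p_i=1-y_i$ for an old node, so that $x_i\le p_i$. Let $A_i$ indicate that $i$ is available. New nodes have $A_i=1$. We maintain
$$\mathbb E\prod_{i\in S}A_i\le\prod_{i\in S}(1-y_i)\quad\text{for every set $S$ of nodes that have appeared exactly once.}\tag{2}$$

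**Reduction to a forest.** Call an offline node *slack* if its load in the batch lies strictly between $0$ and $p_i$.

**Lemma 3.1.** *In polynomial time, and independently of the availabilities, one can sample a fractional matching $\tilde{\mathbf x}$ of the batch such that:*

1. *$\tilde x_i\le p_i$ and $\mathbb E\tilde x_i=x_i$ for each offline node $i$;*
2. *the support is a forest with at most one slack node in each tree;*
3. *$\mathbb E\prod_{i\in S}(1-\tilde x_i)\le\prod_{i\in S}(1-x_i)$ for every set $S$ of offline nodes.*

*Proof.* While the support contains a cycle, or a path between two slack nodes, add $+\delta$ and $-\delta$ alternately along it. Consider the largest move in each direction that keeps edges non-negative and respects the capacities $p_i$. Choose between these two moves so that $\mathbb E\delta=0$.

Online loads never change. Each step removes an edge or saturates a slack node, and neither event is later undone, so the process terminates quickly. A step either changes no load or moves two offline loads in opposite directions. The product in the third claim is therefore concave in $\delta$, and its expectation cannot increase. ∎

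**Tree structure.** Root each tree at its slack node, or at an arbitrary offline node if it has none. For an online node $b$, let $u_b$ be the value of $\tilde{\mathbf x}$ on the edge to its parent. For a non-root offline node $i$, let $e_i$ be the value on the edge to its parent. For a root, let $e_i=p_i-\tilde x_i$. Writing $\mathrm{ch}(\cdot)$ for children,
$$p_i=e_i+\sum_{b\in\mathrm{ch}(i)}u_b,\qquad\sum_{i\in\mathrm{ch}(b)}e_i\le1-u_b.\tag{3}$$

Let $P_i=p_i\prod_{b\in\mathrm{ch}(i)}(1-u_b)$. Then $P_i\ge p_i(1-\sum_bu_b)\ge e_i$. We may thus draw independent coins $\xi_i\sim\mathrm{Ber}(e_i/P_i)$, with $0/0=0$. From the leaves upward, define the non-negative integers
$$N_b=\sum_{i\in\mathrm{ch}(b)}N_i,\qquad N_i=A_i\,\xi_i\prod_{b\in\mathrm{ch}(i)}N_b.\tag{4}$$
Informally, $N_b\ge1$ means that some child asks for $b$. An available offline node asks for its parent when all its children have been asked for and its coin is $1$.

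> **Algorithm 1 (Reserve-Augment), for one batch.**
>
> 1. Sample $\tilde{\mathbf x}$ and the coins, and compute (4).
> 2. Let $R$ consist of the new nodes with $\tilde x_i>0$, except for roots with $N_i\ge1$.
> 3. Scan the available old nodes in decreasing order of weight. Keep a node if it can be matched together with $R$ and the nodes already kept.
> 4. Match $R$ and the kept nodes.

The set $R$ is matchable. Indeed, a nonempty subset $J\subseteq R$ within one tree has total load greater than $|J|-1$, so it has at least $|J|$ neighbors. Hall's theorem applies.

## 4 Vertex-weighted

**Integrality gap.** The two-stage example of [DJK13] shows that no vertex-uniform factor exceeds $7/8$. All its degrees are two, so it applies to Theorems 1.1 and 1.2.

**Preserving the invariant.** Fix $\tilde{\mathbf x}$. Each quantity in (4) is a multilinear polynomial with non-negative coefficients in the availabilities and coins of its subtree. By (2), the expectation of any such polynomial is at most its value at $A_i=p_i$ and $\xi_i=e_i/P_i$. We call this its *nominal value*. Write $n_i,n_b$ for the nominal values of $N_i,N_b$. Induction using (3) gives
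$$n_i\le e_i,\qquad n_b\le1-u_b.\tag{5}$$

**Lemma 4.1.** *Algorithm 1 preserves (2), whatever order is used in Step 3.*

*Proof.* After the batch, the availability of a new node $i$ is at most $1$ if $\tilde x_i=0$. It is $0$ if $i$ is a non-root node of the forest, and it is at most $N_i$ if $i$ is a root. In each case the bound has nominal value at most $1-\tilde x_i$.

These bounds involve disjoint variables, none of which belongs to a node outside the batch. Their product with the availabilities of any other once-seen nodes is therefore multilinear with non-negative coefficients. Apply (2), then average over $\tilde{\mathbf x}$ using the third claim of Lemma 3.1. ∎

**Unweighted analysis.** The main step bounds the loss on old nodes.

**Lemma 4.2.** *Let $S$ be a prefix of the old nodes in the order used by Step 3. The expected number of nodes in $S$ that remain unmatched after the batch is at most*
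$$\sum_{i\in S}\left(p_i-\tfrac12x_i(1+p_i)\right).$$

*Proof.* The bound is linear in the loads, so it suffices to prove it for fixed $\tilde{\mathbf x}$, with $\tilde x_i$ in place of $x_i$. A node with $\tilde x_i=0$ contributes at most $p_i$ by (2).

Step 3 is the greedy algorithm in a transversal matroid, started from the independent set $R$. The number of nodes of $S$ that it leaves unmatched is thus the least number of nodes of $R\cup\{i\in S:A_i=1\}$ missed by any matching. We bound this number by constructing a matching in each tree.

For the rest of the proof, replace $A_i$ by $0$ for old nodes outside $S$, both in (4) and in nominal values. This can only decrease the quantities in (4). Hence (5) still holds, and a root in $R$ still has $N_i=0$.

Every offline node $i$ with $A_i=1$ acts as follows. If some child $b$ has $N_b=0$, then $i$ takes $b$. Otherwise, $i$ gives up if $\xi_i=0$ and asks for its parent if $\xi_i=1$. Thus $i$ asks exactly when $N_i\ge1$. An online node that receives requests serves one of them. This is a matching, since an online node taken by its parent receives no request. The nodes that give up, and the rejected requests, are bounded by
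$$D_i=A_i(1-\xi_i)\prod_{b\in\mathrm{ch}(i)}N_b\qquad\text{and}\qquad C_b=\sum_{\{i,j\}\subseteq\mathrm{ch}(b)}N_iN_j.$$
A root $r$ that asks is also unmatched, but if it is new then it lies outside $R$. The number of relevant nodes missed in the tree is therefore at most
$$\sum_iD_i+\sum_bC_b+\mathbf 1[r\in S]\,N_r.\tag{6}$$
This is again multilinear with non-negative coefficients, so it suffices to bound its nominal value. Write $d_i,c_b$ for the nominal values of $D_i,C_b$.

*Online nodes.* By (3) and (5), the siblings $j$ of a child $i$ of $b$ satisfy $\sum_jn_j\le1-u_b-e_i$. Therefore
$$c_b+\tfrac12n_bu_b\le\sum_{i\in\mathrm{ch}(b)}\tfrac12n_i(1-e_i).\tag{7}$$

*Offline nodes.* We claim that every offline node satisfies
$$d_i+\tfrac12n_i(1-e_i)\le\mathbf 1[i\in S]\,\tfrac12p_i(1-p_i)+\sum_{b\in\mathrm{ch}(i)}\tfrac12n_bu_b,\tag{8}$$
and that a root $r\in S$ satisfies
$$d_r+n_r\le p_r-\tfrac12\tilde x_r(1+p_r)+\sum_{b\in\mathrm{ch}(r)}\tfrac12n_bu_b.\tag{9}$$

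For an old node outside $S$, the left side of (8) is zero. For any other node, regard the children's values $n_b\in[0,1-u_b]$ as variables. Both inequalities are affine in each variable, so it suffices to check the corners of this box. If some $n_b=0$, the left sides vanish and the right sides are non-negative.

At the remaining corner, $n_b=1-u_b$ for all children, and so $n_i=e_i$ and $d_i=P_i-e_i$. Drop the subscript $i$, and put $U=\sum_bu_b=p-e$ and $V=\sum_bu_b^2$. Bonferroni's inequality and $p\le1$ give
$$P\le p(1-U)+\tfrac12(U^2-V).$$
The left side of (8) is then at most
$$p(1-U)+\tfrac12(U^2-V)-\tfrac12e(1+e)=\tfrac12p(1-p)+\tfrac12(U-V).$$
This equals the right side, since $p(1-p)=0$ for a new node. For (9), we have $\tilde x_r=U$. The left side is $P$ and the right side is $p-\frac12pU-\frac12V$, so the inequality follows from $U\le p$.

Now add (7) and (8) over the tree, using (9) at the root if $r\in S$. The terms $\frac12n_bu_b$ cancel, as do the terms $\frac12n_i(1-e_i)$ of non-root nodes. Each non-root $i\in S$ has $\tilde x_i=p_i$, and hence $\frac12p_i(1-p_i)=p_i-\frac12\tilde x_i(1+p_i)$. This gives the required bound on (6). ∎

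**Proof of Theorem 1.1.** A node that appears only once is matched with probability at least $y_i$, by (2). For the old nodes of a batch, Lemma 4.2 and summation by parts give
$$\sum_iw_i\Pr[i\text{ matched}]\ge\sum_iw_i\left(y_i+\tfrac12x_i(2-y_i)\right)\ge\tfrac78\sum_iw_i(x_i+y_i),$$
where the last step is (1). Running Algorithm 1 on an optimal solution of the multi-stage relaxation yields the approximation guarantee.

The inequality holds for every choice of non-negative weights. By Fact 2.1, some distribution over orders in Step 3 gives the guarantee for each old node separately. Lemma 4.1 holds for this random order as well. ∎

**Three batches.** We next prove Theorem 1.4(a). Take $n$ offline nodes, with $n$ divisible by six. The three batches partition them into groups of size six, uniformly random triples, and uniformly random pairs, respectively. Each group has one online node, whose unit of value is split equally. Every offline node has load $\frac16+\frac13+\frac12=1$.

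Suppose a fraction $\mu\le1/6$ is matched in the first batch. A random triple is entirely matched with probability $\mu^3-O(1/n)$. The fraction $\phi$ available after two batches thus satisfies
$$\mathbb E[\phi\mid\mu]\ge1-\mu-\tfrac13(1-\mu^3)-O(1/n)\ge\tfrac{325}{648}-O(1/n).$$
In the last batch, each pair of available nodes leaves a node unmatched. The expected unmatched fraction is at least $\frac12\mathbb E[\phi^2]-O(1/n)$. Jensen's inequality and $n\to\infty$ complete the proof. ∎

## 5 Edge-weighted

Throughout this section, $c=2\sqrt2-2$. We process online nodes one at a time.

**Integrality gap.** We use the following instance from [PSW25, Section 5], related to that of [NSW25]. There are $2n$ offline nodes, split into pairs, with one online node per pair and unit edge weights. A final online node is adjacent to two uniformly random offline nodes, with weights $(1+\sqrt2)n$. The ratio of the optimum online value to the value of the all-$\frac12$ solution tends to $c$. Thus no edge-uniform factor exceeds $c$, even when all degrees are at most two.

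**Two tools.** The first is a pair of inequalities for stars, both from [PSW25]. We include short proofs.

**Lemma 5.1.** *If $0\le a_i\le r_i\le1$ and $\sum_ia_i\le1$, then*
$$1-\prod_ic(1-r_i)\ge c\sum_ia_i\qquad\text{and}\qquad1-\prod_i(1-r_i)\ge\sum_i\tfrac12a_i(1+r_i).$$

*Proof.* Let there be $m\ge1$ terms, and put $s=\sum_ia_i$. By AM-GM, the first claim follows from $cs+c^m(1-s/m)^m\le1$. The left side increases in $s$, so we need $c^m(1-1/m)^m\le1-c\approx0.1716$. For $m=1,2,3,4$, the values are $0$, exactly $1-c$, less than $0.169$, and less than $0.150$. For $m\ge5$ they are at most $c^5/e<0.144$.

The second claim is affine in each $r_i\in[a_i,1]$, and is immediate if some $r_i=1$. If $r_i=a_i$ for all $i$, its left side is at least $s-\frac12(s^2-\sum_ia_i^2)\ge\frac12(s+\sum_ia_i^2)$. ∎

**Lemma 5.2 (Single recipient).** *Let $(X_i)_{i\in W}$ be NA indicators, let $D\subseteq W$, and let $Z$ be a set of new indices. Let $\omega$ be independent of $X$, and let it determine a recipient $k(\omega)\in Z\cup\{\bot\}$ and an increasing function $h_\omega:\{0,1\}^D\to\{0,1\}$. Define*
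$$Y_k=\mathbf 1[k=k(\omega)]\,h_\omega(X_D)\qquad(k\in Z).$$
*Then $(X_{W\setminus D},Y)$ is NA.*

*Proof.* Let $f,g$ be increasing functions of disjoint sets of the resulting variables. Given $\omega$, these variables are increasing functions of disjoint subfamilies of $X$. Hence $\mathbb E[fg\mid\omega]\le F(\omega)G(\omega)$, where $F=\mathbb E[f\mid\omega]$ and $G=\mathbb E[g\mid\omega]$.

Let $F_0,G_0$ be the expectations of $f,g$ with $Y$ set to zero. Then $F\ge F_0$, with equality unless $k(\omega)$ is an argument of $f$. The same holds for $G$. Thus $(F-F_0)(G-G_0)=0$, and
$$\mathrm{Cov}(F,G)=-\mathbb E[F-F_0]\,\mathbb E[G-G_0]\le0.\qquad∎$$

**Offline degree two.** A neighbor of the current arrival is *new* if this is its first online neighbor and *old* if it is its second. Let $X_i$ indicate that $i$ is matched. We maintain that the $X_i$ of nodes seen exactly once are NA.

Suppose each neighbor has a target probability $z_i$, where
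$$\sum_iz_i\le1,\qquad\Pr[\text{all of $S$ are matched}]\le1-\sum_{i\in S}z_i\quad\text{for every set $S$ of old neighbors.}\tag{10}$$
Let $\zeta$ be the total target of the new neighbors. Number the old neighbors $1,\dots,d$ in decreasing order of weight.

For $0\le j\le d$, *rule $j$* matches the first available node among $1,\dots,j$. If there is none, it matches a new neighbor $k$, drawn with probability $z_k/\zeta$. *Rule $d+1$* matches the first available old neighbor and never matches a new one. When $\zeta=0$, we use only rule $d+1$. Put
$$v_0=1,\qquad v_j=\Pr[X_1=\dots=X_j=1]\quad(1\le j\le d),\qquad v_{d+1}=0.$$

**Lemma 5.3.** *Use rule $J$, where $J$ is supported on two consecutive integers and $\zeta':=\mathbb Ev_J\le\zeta$. Then each new neighbor $k$ is matched with probability $z_k\zeta'/\zeta$. The expected weight gained from old neighbors is at least $\sum_{i\le d}w_iz_i$. Any mixture of rules, chosen independently of $X$, preserves NA.*

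*Proof.* The first claim is immediate. For $\ell\le d$, the arrival is matched to one of $1,\dots,\ell$ with probability $1-\mathbb Ev_{\min(\ell,J)}$. This equals either $1-v_\ell$ or $1-\zeta'$, and both are at least $z_1+\dots+z_\ell$ by (10). Summation by parts gives the second claim.

For the third, apply Lemma 5.2 with $D$ the old neighbors and $Z$ the new neighbors. Take $h_\omega=\prod_{i\le J}X_i$ if $J\le d$, and $h_\omega=0$ otherwise. ∎

We can attain $\zeta'=\zeta$, since the $v_j$ decrease from $1$ to $0$. To round edges, set $z_i=c\,x_{it}$ at arrival $t$. Inductively, an old node with earlier load $y_i$ is matched with probability $cy_i$. NA and Lemma 5.1, with $r_i=1-y_i$, then give (10). By Lemma 5.3 and Fact 2.1, a mixture over orders matches each edge with probability at least $c\,x_{it}$, with equality on edges to new nodes.

**Online degree two.** Lifetimes may now be unbounded. We maintain that all availabilities are NA.

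**Lemma 5.4.** *Suppose the arrival has neighbors $i,j$, available with probabilities $p_i,p_j>0$. Let $0\le p_i'\le p_i$ and $0\le p_j'\le p_j$ satisfy $p_i'+p_j'\ge p_ip_j$. There is a matching rule that leaves them available with probabilities exactly $p_i',p_j'$ and preserves NA.*

*Proof.* First suppose $p_i'/p_i+p_j'/p_j\ge1$. Choose at most one neighbor, taking $i$ with probability $1-p_i'/p_i$ and $j$ with probability $1-p_j'/p_j$. Match it if it is available. The standard closure properties give NA.

Otherwise, let $Q=\mathbb E[A_iA_j]$, so that $Q\le p_ip_j\le p_i'+p_j'$. Consider the intervals $[p_i'/p_i,\,p_i'/Q]$ and $[p_j'/p_j,\,p_j'/Q]$, with infinite right endpoints if $Q=0$. Their left endpoints sum to less than one and their right endpoints to at least one. Choose $\lambda_i,\lambda_j$ in them with $\lambda_i+\lambda_j=1$.

With probability $\lambda_i$, try to match $j$ first. If $j$ is unavailable, try $i$ with probability $\beta_i$. In this branch $j$ ends unavailable, and the availability of $i$ becomes $A_iA_j$ with probability $\beta_i$ and stays $A_i$ otherwise. Since $\lambda_iQ\le p_i'\le\lambda_ip_i$, we can choose $\beta_i$ so that
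$$\lambda_i\big(\beta_iQ+(1-\beta_i)p_i\big)=p_i'.$$
With probability $\lambda_j$, act symmetrically. NA follows from Lemma 5.2 applied to the availabilities, with $D=\{i,j\}$ and with their updated copies as $Z$. ∎

**Proof of Theorem 1.2.** For offline degree two, the edge-uniform bound was proved above and the vertex-uniform bound follows from Theorem 1.1.

For online degree two, we keep a node of current load $y$ available with probability exactly $q(y)$. An arrival of degree one is padded with a dummy neighbor of value zero. By Lemma 5.4, it suffices that $q$ be positive and decreasing, with $q(0)=1$ and
$$q(y_i+x_i)+q(y_j+x_j)\ge q(y_i)q(y_j)\tag{11}$$
whenever $x_i+x_j\le1$ and all loads are at most one.

For $q(y)=1-cy$, condition (11) is the first inequality of Lemma 5.1 with two terms. Each edge is then matched with probability exactly $c$ times its value.

For the vertex-uniform bound, take
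$$q(y)=\begin{cases}1-y,&y\le\frac12,\\[2pt]\frac12\left(\frac32-y\right)^2,&y\ge\frac12.\end{cases}$$
This function is convex and log-concave: each piece is, and the derivatives agree at $\frac12$. Let $m$ be the average of the two updated loads. The left side of (11) is at least $2q(m)$, which is at least $1$ if $m\le\frac12$. If $m>\frac12$, then
$$2q(m)=q\left(m-\tfrac12\right)^2\ge q\left(\tfrac{y_i+y_j}2\right)^2\ge q(y_i)q(y_j).$$
Finally, convexity with $q(0)=1$ and $q(1)=\frac18$ gives $1-q(y)\ge\frac78y$. ∎

## 6 Online Bayesian Matching

Online nodes arrive in a known order. Node $t$ independently draws a type $\theta$ with known probability $\pi_{t\theta}>0$, and the type specifies its edges and weights $w_{it\theta}$. The natural relaxation [PPSW21, BDM22] maximizes $\sum w_{it\theta}x_{it\theta}$ over $\mathbf x\ge0$ supported on edges, subject to
$$\sum_ix_{it\theta}\le\pi_{t\theta},\qquad x_{it\theta}\le\pi_{t\theta}\Big(1-\sum_{s<t}\sum_{\theta'}x_{is\theta'}\Big).$$
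Write $\mathrm{LP}$ for its value.

**Proof of Theorem 1.3.** In the instance at the start of Section 5, each offline node has two potential neighbors, and the solution $x_{it\theta}=\pi_{t\theta}/2$ is feasible. This bounds the edge-weighted gap by $c$. For unit weights, take two offline nodes, each with a private neighbor arriving with probability $\frac12$, followed by a common neighbor that always arrives. Here $\mathrm{LP}=2$ and the optimum online value is $7/4$.

For the lower bounds, fix an optimal solution. Call $i$ new or old at $t$ if $t$ is its first or second potential neighbor. Let $y_i$ be its total LP value at its first neighbor. On seeing type $\theta$ at time $t$, set $a_i=x_{it\theta}/\pi_{t\theta}$. Then $\sum_ia_i\le1$, and old nodes have $a_i\le r_i:=1-y_i$. Apply Lemma 5.3 with the following targets.

| | New node | Old node |
|---|---|---|
| Edge weights | $c\,a_i$ | $c\,a_i$ |
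| Vertex weights | $a_i$ | $\frac12a_i(1+r_i)$ |

The type is independent of the past, so it can be included in the variable $\omega$ of Lemma 5.2. Thus NA is preserved even after averaging over types. An old node is matched with probability at most $cy_i$ in the first case and $y_i$ in the second, and Lemma 5.1 gives (10). With $\zeta'=\zeta$, the expected weight is at least $c\cdot\mathrm{LP}$ for edge weights. By (1), it is at least $\frac78\mathrm{LP}$ for vertex weights.

It remains to compute the rules. Let $K$ be the number of pairs $(t,\theta)$, and put $\eta=\epsilon/(4K)$. Before step $t$, estimate each $v_j$ by simulating the rules already fixed. By Hoeffding's inequality, $O(\eta^{-2}\log(K|I|/\epsilon))$ simulations per step make all estimates accurate to within $\eta$, except with total probability $\epsilon/2$.

If $\zeta\le\eta$, use rule $d+1$. Otherwise, mix consecutive rules so that the estimated value of $\mathbb Ev_J$ is $\zeta-\eta$. When the estimates are accurate, $\zeta-2\eta\le\zeta'\le\zeta$. All guarantees for old nodes then continue to hold. The weight lost on new nodes is at most
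$$2\eta\sum_{t,\theta}\pi_{t\theta}\max_iw_{it\theta}\le2\eta K\cdot\mathrm{LP}=\tfrac\epsilon2\mathrm{LP},$$
since setting a single edge variable $x_{it\theta}$ to $\pi_{t\theta}$ is feasible. Including the failure probability, the total loss is at most $\epsilon\cdot\mathrm{LP}$. ∎

**Proof of Theorem 1.4(b).** Take three offline nodes, and let $m$ be divisible by four. There are $2m$ online nodes, each arriving with probability $1/m$, followed by one that always arrives. Every arrival is adjacent to all three offline nodes, with a common weight. The first $m/4$ nodes have weight $w_3$, the next $3m/4$ have weight $w_2$, and the rest have weight $1$. We specify $w_2,w_3$ below. Giving each edge one third of its arrival probability is feasible, since earlier loads never exceed $2/3$.

Let $V_k$ be the optimal future value with $k$ available nodes, and let $\Delta_k=V_k-V_{k-1}$. Just before the last arrival, $(\Delta_1,\Delta_2,\Delta_3)=(1,0,0)$. Moving backward past a node of weight $w$ increases $V_k$ by $(w-\Delta_k)^+/m$. After passing the $m$ uncertain nodes of weight $1$,
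$$\Delta_1=1,\qquad\Delta_2\to1-e^{-1},\qquad\Delta_3\to1-2e^{-1}\qquad(m\to\infty).$$

Set $w_2=\Delta_2$. The middle group leaves $V_1,V_2$ unchanged and multiplies $w_2-\Delta_3$ by $(1-1/m)^{3m/4}$. Hence $\Delta_3\to1-e^{-1}-e^{-7/4}$. Set $w_3$ equal to this updated $\Delta_3$, so that the first group changes no $V_k$.

The optimum online value is $1+w_2+w_3$, while $\mathrm{LP}\ge2+\frac34w_2+\frac14w_3$. In the limit, their ratio is at most
$$\frac{3-2e^{-1}-e^{-7/4}}{3-e^{-1}-\frac14e^{-7/4}}<0.8076.\qquad∎$$

## 7 Discussion

For vertex-uniform rounding, the factor $7/8$ is determined by how many batches an offline node takes part in: it holds for lifetime two over any horizon and fails for lifetime three.

Theorem 1.4 gives no corresponding obstruction for edge-uniform rounding of a fixed fractional matching. Is $2\sqrt2-2$ achievable on every instance? Lemma 5.2 does not cover an arrival that must choose adaptively among many neighbors, all of which have appeared before and will appear again. For the Bayesian relaxation, Theorem 1.4(b) shows that the unrestricted gap is strictly smaller than $2\sqrt2-2$. Its value remains open.
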